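\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\less}{\lessdot}
\newcommand{\more}{\gtrdot}
\newcommand{\Fo}{F^{\circ}}

\begin{document}

\title{Topological characterizations of positive Forman curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which closed manifolds of dimension at least five carry a weighted cell decomposition of positive Forman curvature.
A quasiconvex decomposition with positive curvature on all edges exists exactly when the fundamental group is finite.
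Among all regular decompositions, the least possible number of $k$-cells of non-positive curvature is the $k$-th real Betti number, regardless of the fundamental group and of torsion.
Thus, the combinatorial Myers and Bochner theorems both have exact converses.
The main tool is a normal form for handle decompositions in which Hadamard matrices take over the role of the Whitney trick.
\end{abstract}

\tableofcontents

\section{Introduction}

A curvature condition is only half understood as long as one knows what it forbids but not what it allows.
Forman \cite{Forman03} introduced his curvature in order to read off topology from local combinatorics. He proved that positivity forbids real cohomology and, on quasiconvex complexes, infinite fundamental groups.
In this article, we show that on manifolds of dimension at least five it forbids nothing else.

Let $X$ be a regular cell complex with coboundary operator $\de$, cell weight $m$ and Hodge Laplacian $H=\de\de^*+\de^*\de$.
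There are two weighted versions of Forman curvature,
\[
F(x):=Hx(x)-\sum_{y\neq x}|Hy(x)|
\qquad\mbox{and}\qquad
\Fo(x):=Hx(x)-\sum_{y\neq x}\sqrt{\frac{m(x)}{m(y)}}\,|Hy(x)|.
\]
The first is due to Jost and M\"unch \cite{JM}. The second is Forman's original curvature, up to a positive factor.
Our first result is the converse of the Myers theorem. Manifolds may be smooth or piecewise linear.

\begin{theorem}\label{thm:introMyers}
For a closed connected manifold $M$ of dimension at least five, the following are equivalent:
\begin{enumerate}[(i)]
\item $\pi_1(M)$ is finite,
\item $M$ has a weighted quasiconvex cell decomposition with $F>0$ on all edges,
\item $M$ has a weighted quasiconvex cell decomposition with $\Fo>0$ on all edges.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:edges}.
The complexes in \cite{JM} need not be quasiconvex, and this turns out to matter.
Without quasiconvexity, the fundamental group drops out and only real cohomology remains.
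Our second result says so in every degree.

\begin{theorem}\label{thm:introBochner}
Let $M$ be a closed connected manifold of dimension at least five. Then for every $k$,
\[
\dim H^k(M;\R)=\min_{(X,m)}\ \bigl|\{x\in X_k:\Fo(x)\leq 0\}\bigr|,
\]
where $(X,m)$ runs through the weighted cell decompositions of $M$, and $X_k$ is the set of $k$-cells.
In particular, $\Fo$ can be made positive on all $k$-cells if and only if $H^k(M;\R)=0$.
\end{theorem}

This is contained in Theorem~\ref{thm:Bochner}, which treats all $k\leq \dim M-3$ by a single decomposition.
On edges, we also obtain the converse of the Bochner theorem for $F$, and hence a characterization in terms of the Hodge semigroup.

\begin{theorem}\label{thm:introEdges}
For a closed connected manifold $M$ of dimension at least five, the following are equivalent:
\begin{enumerate}[(i)]
\item $H^1(M;\R)=0$,
\item $M$ has a weighted cell decomposition with $F>0$ on all edges,
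\item $M$ has a weighted cell decomposition such that, for some $R>0$, we have $\|e^{-tH}f\|_p\leq e^{-Rt}\|f\|_p$ for all $1$-cochains $f$, all $t\geq 0$ and all $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

This is also proved in Section~\ref{sec:edges}.

We briefly explain the mechanism.
Morse theory removes pairs of handles with incidence matrix $(\pm1)$, and it gets stuck at torsion and at the fundamental group.
Forman curvature does not need the handles to be removed. It suffices that their incidence matrix $U$ satisfies $UU^T=U^TU=N\cdot\mathrm{Id}$, as then the Laplacian is diagonal.
Regularity of the complex forces the entries of $U$ to be $0$ or $\pm1$.
We show that the handles which are invisible to real cohomology can be multiplied and rearranged until $U$ is a Hadamard matrix whose entries are single geometric intersection points.

All our existence results use non-constant weights. We do not settle the same questions for constant weights or in dimensions three and four, and for $k\geq 2$ we treat $\Fo$ only.

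\subsection{Background}

Most work on the topology of discrete Ricci curvature concerns obstructions.
Forman \cite{Forman03} proved the Bochner and Myers theorems mentioned above.
Jost and M\"unch \cite{JM} showed that lower bounds on $F$ are equivalent to contractivity of $e^{-tH}$, and that maximizing $F$ over the $2$-cells gives the Ollivier curvature.
For non-negative Ollivier curvature, Hehl and M\"unch \cite{HM} bounded the first Betti number by the vertex degree.
By work of Brena, Hutchcroft and M\"unch \cite{BHM} and of Brena and Bru\`e \cite{BB}, the groups having a non-negatively curved Cayley graph are the virtually abelian ones.
Akama, Hua, Su and Zhang \cite{AHSZ} classified the tessellations of surfaces with positive Forman curvature and constant weight.

In Riemannian geometry, the Myers theorem has no converse. Positive Ricci curvature is further obstructed by the $\hat A$-genus \cite{Lich}, and it bounds the number of generators of the fundamental group in terms of the dimension \cite{KW}.
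By Theorem~\ref{thm:introMyers}, neither obstruction has a counterpart for weighted Forman curvature.
For existence results on weighted Riemannian manifolds, see Reiser and Tripaldi \cite{RT} and Li \cite{Li}.

The closest earlier method is Forman's discrete Witten deformation \cite{Forman98}, from which we take the idea of exponentially separated weights.
Together with Smale's minimal handle decompositions \cite{Smale} and their discretization \cite{Gallais}, it yields Theorem~\ref{thm:introBochner} for simply connected smooth manifolds of dimension at least six with torsion-free homology.
That method counts critical points of a Morse function. So it cannot reach the Betti numbers in the presence of torsion, and it cannot give positive curvature on all edges unless $\pi_1(M)$ is trivial.

\section{Cell complexes and Forman curvature}

We work in the piecewise linear (PL) category and refer to \cite{RS} for general position, regular neighborhoods and handle moves.
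Smooth manifolds are given their Whitehead PL structure.
Throughout, $M$ is a closed connected $n$-manifold and $b_k$ denotes the $k$-th real Betti number.

\begin{definition}
A \emph{cell complex} is a finite regular CW complex $X$ whose closed cells are PL balls, and in which distinct cells of positive dimension have distinct boundaries.
It is a \emph{cell decomposition} of $M$ if it is PL homeomorphic to $M$.
It is \emph{quasiconvex} if any two distinct closed $(k+1)$-cells containing a common closed $k$-cell intersect in exactly that cell.
It has the \emph{intersection property} if any two closed cells are disjoint or intersect in a closed cell.
\end{definition}

Such complexes are cell complexes in the sense of \cite[Definition~3.1]{JM}. The intersection property implies quasiconvexity.

\subsection{Hodge Laplacian}

We use the notation of \cite{JM}. Cells are oriented and identified with their indicator functions, so $\de x(z)\in\{-1,0,1\}$ is the incidence number. We write $x\less z$ if it is non-zero.
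A \emph{weight} $m:X\to(0,\infty)$ defines the scalar product $\langle f,g\rangle=\sum_x f(x)g(x)m(x)$, the norms $\|\cdot\|_p$ and the adjoint $\de^*$. Then,
\begin{equation}\label{eq:H}
Hy(x)=\sum_{v\less x,y}\frac{m(y)}{m(v)}\,\de v(x)\de v(y)+\sum_{z\more x,y}\frac{m(z)}{m(x)}\,\de x(z)\de y(z).
\end{equation}
If $x\neq y$ are edges with a common vertex, then all terms of the second sum have the sign opposite to that of the first sum.
If $x$ and $y$ are disjoint edges, then the terms of the second sum can have different signs. We keep these signs, and the resulting cancellations will be essential.

For $\omega:X\to(0,\infty)$, let
\[
F_\omega(x):=Hx(x)-\sum_{y\neq x}\frac{\omega(y)}{\omega(x)}|Hy(x)|.
\]
The choice $\omega=1$ gives $F$, and $\omega=m^{-1/2}$ gives $\Fo$.
By \cite[Section~7.4]{JM}, the function $\Fo/m$ is Forman's original curvature for the weight $1/m$.

\subsection{The two obstructions}

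The next two lemmas are essentially due to Forman \cite{Forman03}. We include proofs in order to cover all weights.
Both rest on the following immediate consequence of the definition:
\begin{equation}\label{eq:max}
|h|\leq\omega \ \mbox{ and } \ h(x)=\omega(x)\qquad\Longrightarrow\qquad Hh(x)\geq\omega(x)F_\omega(x).
\end{equation}

\begin{lemma}\label{lem:Bochner}
For all $m$ and $\omega$, at least $b_k(X)$ cells $x\in X_k$ satisfy $F_\omega(x)\leq0$.
\end{lemma}

\begin{proof}
The kernel of $H$ on $k$-cochains has dimension $b_k(X)$.
If there were fewer such cells, some $h\neq0$ in this kernel would vanish on all of them.
After scaling, $|h|\leq\omega$ and $h(x)=\omega(x)$ for some $x$. Then $F_\omega(x)>0$, and \eqref{eq:max} contradicts $Hh=0$.
\end{proof}

\begin{lemma}\label{lem:Myers}
Let $X$ be connected and quasiconvex. Then $F_\omega$ on edges is unchanged when $X$, $m$ and $\omega$ are lifted to a covering.
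If $F_\omega>0$ on $X_1$, then $\pi_1(X)$ is finite.
\end{lemma}

\begin{proof}
Two distinct edges $x,y$ have at most one common vertex and lie in at most one common $2$-cell. If both exist, the $2$-cell contains the vertex.
Hence, given a lift of $x$, all terms of \eqref{eq:H} belong to one and the same lift of $y$. This proves the first claim.

For the second claim, we use the summation argument of \cite{MW}. Suppose $F_\omega\geq R>0$ on $X_1$.
On the universal cover, let $f$ be the distance from a vertex $v$ with respect to the edge lengths $\omega$.
Then $|\de f|\leq\omega$, with $\de f(x)=\omega(x)$ for the edges $x$ of a shortest path from $v$ to a vertex $w$, oriented away from $v$.
As $H\de f=\de(\de^*\de f)$, summing \eqref{eq:max} along the path gives
\[
Rf(w)\leq\de^*\de f(w)-\de^*\de f(v).
\]
The right hand side is bounded independently of $w$. So the cover is bounded and locally finite, hence finite.
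\end{proof}

\subsection{Separating the weights}

A partition of $X$ into sets of cells $A_1,\ldots,A_l$ is called a \emph{layering} if $A_1\cup\ldots\cup A_i$ is a subcomplex for each $i$.
Let $\de_i$ be the submatrix of $\de$ with rows and columns in $A_i$, and let $H_i:=\de_i\de_i^T+\de_i^T\de_i$.

\begin{lemma}\label{lem:layers}
Given a layering, set $m:=\eps^i$ on $A_i$. Then for $x\in A_i$,
\[
\lim_{\eps\to0}\Fo(x)=H_i(x,x)-\sum_{y\in A_i\setminus\{x\}}|H_i(x,y)|.
\]
\end{lemma}

\begin{proof}
In the orthonormal basis $(x/\sqrt{m(x)})_x$, the operator $\de$ has the entries $\de x(z)\sqrt{m(z)/m(x)}$.
A face of a cell lies in the same or in an earlier layer. So this matrix converges to $\bigoplus_i\de_i$, and the matrix of $H$ converges to $\bigoplus_iH_i$.
The entries of the matrix of $H$ are $\sqrt{m(x)/m(y)}\,Hy(x)$, which gives the claim.
\end{proof}

In particular, the limit is $1$ on a layer consisting of two cells $x\less z$. We call such a layer a \emph{pair}.

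\section{Hadamard matrices and two-dimensional models}

A \emph{Hadamard matrix} of order $N$ is a matrix $U\in\{-1,1\}^{N\times N}$ with $UU^T=U^TU=N\cdot\mathrm{Id}$.
We need Hadamard matrices whose rows are almost balanced, with an imbalance divisible by a given number.

\begin{lemma}\label{lem:Hadamard}
Let $s,d,C$ be positive integers. There is a Hadamard matrix $U$ with a partition of its columns into non-empty classes $I_1,\ldots,I_s$ such that for every row $r$, the class sums $a_i:=\sum_{c\in I_i}U_{rc}$ satisfy
\[
a\in d\Z^s\qquad\mbox{and}\qquad C\sum_i|a_i|\leq\min_i|I_i|.
\]
\end{lemma}

\begin{proof}
Let $U_1$ be a Hadamard matrix whose order $N_1\geq s$ is a power of two, and split its columns into $s$ non-empty classes.
By Dirichlet's theorem, there is a prime $q\equiv-1 \pmod{4d}$. By Paley \cite{Paley}, there is a Hadamard matrix $U_2$ of order $N_2=q+1$.
After changing signs of columns, its first row consists of ones. Then all its row sums are $N_2$ or $0$.
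Let $U_3$ be the Hadamard matrix of order four with $-1$ on the diagonal and $1$ elsewhere. Its row sums are $2$.

We set $U:=U_1\otimes U_2\otimes U_3^{\otimes t}$ and classify the columns by their first index.
All class sums are divisible by $N_2$, hence by $d$. Moreover, $\sum_i|a_i|\leq N_1N_22^t$ and $|I_i|\geq N_24^t$.
It remains to choose $t$ with $2^t\geq CN_1$.
\end{proof}

\subsection{Finite groups}

\begin{lemma}\label{lem:finite}
Every finite group $\Gamma$ is the fundamental group of a connected cell complex $Y$ of dimension at most two which has the intersection property, and which satisfies $F=|\Gamma|$ on all edges for $m=1$.
\end{lemma}

\begin{proof}
Let $P$ be the product of five copies of the simplex with vertex set $\Gamma$. Its $2$-skeleton $\widetilde Y$ is simply connected, and $\Gamma$ acts on it diagonally by left multiplication.
Every non-trivial element moves every vertex by graph distance five, while cells have diameter at most two.
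Hence a closed cell meets at most one translate of any closed cell.
It follows that the action is free, and that $Y:=\widetilde Y/\Gamma$ is a cell complex with the intersection property.

By Lemma~\ref{lem:Myers}, we can compute $F$ in $\widetilde Y$. An edge $x$ lies in $|\Gamma|-2$ triangles and in some number $s$ of squares, so $Hx(x)=|\Gamma|+s$.
Two edges with a common vertex span exactly one $2$-cell, so their terms in \eqref{eq:H} cancel.
The only other non-zero entries $Hy(x)=\pm1$ come from the $s$ edges opposite to $x$ in a square. Thus, $F(x)=|\Gamma|$.
\end{proof}

\subsection{Groups with finite abelianization}

\begin{lemma}\label{lem:perfect}
Let $\Gamma$ be a finitely generated group with finite abelianization.
There is a connected weighted $2$-dimensional cell complex $Y$ with $F>0$ on all edges such that $\pi_1(Y)$ surjects onto $\Gamma$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_s$ be generators and let $d$ be the order of the abelianization. Each $g_i^d$ is a product of commutators.
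Hence there is $C$ such that every $a\in d\Z^s$ is the vector of exponent sums of a word of length at most $C\sum_i|a_i|$ representing the identity.
Let $U$ be given by Lemma~\ref{lem:Hadamard}, let $N$ be its order, and set $\gamma_c:=g_i$ for $c\in I_i$.

Fix a row $r$ with class sums $a$ and take such a word. As $a_i\equiv|I_i| \pmod 2$, we can append factors $g_ig_i^{-1}$ until there are exactly $|I_i|$ letters $g_i^{\pm1}$.
Their exponents then agree, up to order, with the entries $U_{rc}$ for $c\in I_i$. So there is an ordering $c_1,\ldots,c_N$ of the columns, depending on $r$, with
\begin{equation}\label{eq:word}
\gamma_{c_1}^{U_{rc_1}}\cdots\gamma_{c_N}^{U_{rc_N}}=1.
\end{equation}

The complex $Y$ consists of the following cells:
\begin{itemize}
\item the $2$-skeleton of a simplex with vertices $v_i$, $i\in\Z/N$, with weight $1$,
\item for every column $c$, two vertices $u_c^-,u_c^+$, and for each such vertex $u$ all edges $uv_i$ and all triangles $uv_iv_j$, with weight $\eps$,
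\item for every column $c$, an edge $x_c$ from $u_c^-$ to $u_c^+$, with weight $\eps^2$,
\item for every row $r$ and every $t\in\Z/N$, a $3N$-gon $z_{r,t}$ with weight $\eps^2/N$. It traverses $x_{c_1},\ldots,x_{c_N}$ in the directions $U_{rc_1},\ldots,U_{rc_N}$, and it passes from $x_{c_l}$ to $x_{c_{l+1}}$ via $v_{l+t}$, with $l$ read modulo $N$.
\end{itemize}
The boundaries of the polygons are distinct embedded cycles, so $Y$ is a cell complex.
By \eqref{eq:word}, sending $x_c$ to $\gamma_c$ and all other edges to $1$ defines a surjection $\pi_1(Y)\to\Gamma$.

We now evaluate \eqref{eq:H}. For $x=v_iv_j$ and for $x=uv_i$, we have $Hx(x)=N+O(\eps)$. Every off-diagonal term of order one coming from a vertex is cancelled by a triangle, and vice versa. So $F(x)=N+O(\eps)$.

For $x=x_c$, we have $Hx(x)=2\eps+N$. For $y=x_{c'}$ with $c'\neq c$, we get $Hy(x)=\sum_rU_{rc}U_{rc'}=0$.
Finally, let $y=uv_i$, where $u$ is an end of some $x_{c'}$, and orient $y$ coherently with $x_{c'}$.
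For each $r$, exactly one polygon $z_{r,t}$ contains $y$, and it does so with sign $U_{rc'}$.
Hence the second sum in \eqref{eq:H} equals $\frac1N\sum_rU_{rc}U_{rc'}=1_{c=c'}$, while the first sum equals $-1_{c=c'}$.
Thus, $F(x_c)=N+2\eps$. Any small $\eps$ gives the claim.
\end{proof}

\section{From handles to cells}\label{sec:handles}

Subdividing a cell can destroy the cancellations in \eqref{eq:H}.
We therefore need cell structures in which the core of a handle remains a single cell.

Let $V'$ arise from a compact $n$-manifold $V$, possibly empty, by attaching disjoint $j$-handles $h_a=D_a\times Q_a$ and then disjoint $(j+1)$-handles $h_r=D_r\times Q_r$.
The first factor is the core and the second is the cocore.
We call this a \emph{block} if the attaching sphere of each $h_r$ meets the belt sphere of each $h_a$ transversally in at most one point. If there is such a point, we write $a<r$.
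A single handle is a block without any $h_r$.

As usual \cite[Chapter~6]{RS}, we can assume that $h_r\cap h_a$ is empty unless $a<r$, and that for $a<r$,
\[
h_r\cap h_a=E_{ra}\times Q_r=D_a\times\iota_{ra}(Q_r).
\]
Here $E_{ra}\subset\partial D_r$ is a $j$-ball, $\iota_{ra}:Q_r\to\partial Q_a$ is an embedding, and the identification is a product map.
Let $L_r:=\partial Q_r$, and let $L_a$ be the closure of $\partial Q_a\setminus\bigcup_r\iota_{ra}(Q_r)$.
We triangulate the $L_r$. Then we triangulate the $L_a$ such that $\iota_{ra}(\tau)$ is a subcomplex for every simplex $\tau$ of $L_r$.

For each handle $h_\alpha$, we write $Q_\alpha$ as a cone $c_\alpha*\partial Q_\alpha$.
The \emph{side cells} of $h_\alpha$ are the sets $\rho=D_\alpha\times\tau$, where $\tau$ is a simplex of $L_\alpha$. The \emph{cylinder} $C\rho$ is defined by
\begin{align*}
C(D_a\times\tau)&:=D_a\times(c_a*\tau),\\
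C(D_r\times\tau)&:=D_r\times(c_r*\tau)\ \cup\ \bigcup_{a<r}D_a\times\bigl(c_a*\iota_{ra}(c_r*\tau)\bigr).
\end{align*}
The same formulas with $\tau=\emptyset$ and $c_\alpha*\emptyset=\{c_\alpha\}$ define the \emph{core cell} $p_\alpha$.
Thus $p_r$ is the core of $h_r$, extended radially to the cores of the handles below it. For a side cell $\rho$ of $h_\alpha$, we set $p(\rho):=p_\alpha$.

\begin{lemma}\label{lem:block}
\begin{enumerate}[(a)]
\item Core cells, side cells and cylinders are balls whose interiors partition $V'\setminus V$. The interiors of the side cells partition $\partial V'\setminus V$.
\item Apart from a subpolyhedron of $\partial V$, the boundary of a core cell is a union of core cells, the boundary of a side cell is a union of side cells, and the boundary of $C\rho$ is
\begin{equation}\label{eq:cyl}
\rho\ \cup\ p(\rho)\ \cup\bigcup_{\rho'\subset\partial\rho}C\rho'.
\end{equation}
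\item The incidence number of $p_a$ and $p_r$ is that of $h_a$ and $h_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of $L_r$ or empty.
Each ball $D_a\times(c_a*\iota_{ra}(c_r*\tau))$ meets the ball $D_r\times(c_r*\tau)$ of the same dimension in $E_{ra}\times(c_r*\tau)$, which is a codimension one ball in both boundaries.
The pieces for different $a$ are disjoint. So the union is a ball. The remaining sets are products of balls.

The cocore $Q_a$ is the disjoint union of $c_a$, the interiors of $\sigma$ and $c_a*\sigma$ for the simplices $\sigma$ of $L_a$, and the interiors of $\iota_{ra}(c_r*\tau)$ and $c_a*\iota_{ra}(c_r*\tau)$.
After multiplying by the interior of $D_a$, the last two sets are exactly the parts of the open cell $C(D_r\times\tau)$, or $p_r$ if $\tau=\emptyset$, which lie in $h_a$.
Decomposing $Q_r$ in the same way gives (a).
Claims (b) and (c) are read off from the formulas by taking boundaries.
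\end{proof}

\section{Positive curvature on edges}\label{sec:edges}

We now show that a positively curved $2$-complex spreads its positivity over any high-dimensional manifold whose fundamental group it generates.

\begin{proposition}\label{prop:extension}
Let $n\geq5$. Let $Y$ be a connected cell complex of dimension at most two such that $\pi_1(Y)$ surjects onto $\pi_1(M)$.
Then $M$ has a cell decomposition $X$ containing $Y$ as a subcomplex, with the following properties.
\begin{enumerate}[(a)]
\item If $Y$ has the intersection property, then so does $X$.
\item Every weight on $Y$ with $F>0$ on $Y_1$ extends to a weight on $X$ with $F>0$ on $X_1$.
\item If $F>0$ on $Y_1$ for the weight $m=1$ on $Y$, then $X$ has a weight with $\Fo>0$ on $X_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Thickening $Y$.}
As $\dim Y\leq2$, the surjection is induced by a map $Y\to M$.
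We embed the $1$-skeleton and thicken it to $0$-handles $h_v$ and $1$-handles $h_a$, indexed by the vertices and edges of $Y$.
On the boundary of this handlebody, we represent the boundaries of the $2$-cells $r$ by disjoint circles. The circle of $r$ runs once along $h_a$ for each edge $a$ of $r$, and along one arc in $\partial h_v$ for each vertex $v$ of $r$.
These circles are null-homotopic in $M$. By general position and $n\geq5$, they bound disjoint embedded discs outside the handlebody. These have codimension at least three and thus thicken to $2$-handles $h_r$.

Let $V\subset M$ be the union of all these handles. The $1$- and $2$-handles form a block attached to $\bigcup_vh_v$.

\emph{Step 2: The exterior.}
Let $W$ be the closure of $M\setminus V$. As $V$ has a spine of codimension at least three, $W$ and $\partial V$ are connected, $\pi_1(\partial V)=\pi_1(V)$ and $\pi_1(W)=\pi_1(M)$.
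So the pair $(W,\partial V)$ is $1$-connected.
In dimension at least five, this implies that $W$ is built on $\partial V$ without handles of index $0$ and $1$, see \cite{Wall}.
The dual handles have index at most $n-2$. Therefore, $W$ is a regular neighborhood of a polyhedron $K$ with $\dim K\leq n-2$.

We triangulate $M$ with $K$ as a full subcomplex.
By uniqueness of regular neighborhoods, we can identify $W$ with the union of the dual cells $\sigma^*$ of the simplices $\sigma$ of $K$. We call them the \emph{outer cells}.
They have dimension at least two, and their interiors partition the interior of $W$. By fullness, two of them are disjoint or intersect in an outer cell.
The boundary of $\sigma^*$ consists of outer cells and of the polyhedron $A_\sigma:=\sigma^*\cap\partial V$.

\emph{Step 3: Product position.}
We arrange that every $A_\sigma$ meets $D_\alpha\times L_\alpha$ in a product $D_\alpha\times A_{\sigma,\alpha}$, for all $1$- and $2$-handles $h_\alpha$. This is the usual transversality argument.
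For a $2$-handle, we make the projection $D_r\times L_r\to D_r$ simplicial, with the traces of the $A_\sigma$ as subcomplexes.
Over a disc inside an open triangle, a simplicial map is a product, compatibly with all subcomplexes.
After changing the gluing of $W$ by an isotopy of $\partial V$, the $A_\sigma$ are therefore products over a neighborhood of a small disc $D'\subset D_r$.
We take $D'\times Q_r$ as the new $2$-handle. The rest of the old one is a collar on its attaching region, which we distribute radially among the $0$- and $1$-handles.

We then do the same with a short interval in the core of each $1$-handle.
As the $A_\sigma$ are already products near the $2$-handles, the second isotopy can be chosen to fix the $2$-handles.

\emph{Step 4: The cells.}
Let $L_v:=h_v\cap\partial V$. We choose triangulations in the following order.
First, we triangulate the $L_r$ with the $A_{\sigma,r}$ as full subcomplexes.
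Next, we triangulate the $L_a$ with the $A_{\sigma,a}$ and the sets $\iota_{ra}(\tau)$ as full subcomplexes.
Last, we triangulate the $L_v$ such that their intersections with the $A_\sigma$ and with the side cells are full subcomplexes.
The side cells and the simplices of the $L_v$ form a decomposition $Z$ of $\partial V$ in which the $A_\sigma$ are subcomplexes.
By fullness, $Z$ together with the outer cells has the intersection property.

We write $h_v$ as a cone $c_v*\partial h_v$. For a simplex $\rho$ of $L_v$, we set $C\rho:=c_v*\rho$ and $p(\rho):=c_v$.
If a core cell or cylinder $B$ from Section~\ref{sec:handles} meets $h_v$, then $B\cap h_v$ is a codimension one ball in $\partial B$.
Indeed, for a $1$-handle it is a cone $c_a*\tau$. For a $2$-handle it is the product of an arc with $c_r*\tau$, with a cone attached at each end.
We enlarge $B$ by the cones $c_v*(B\cap h_v)$. The result is again a ball, for which we keep the name.

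The interiors of the balls $B\cap h_v$ partition $\partial h_v\setminus L_v$.
So by Lemma~\ref{lem:block}, we obtain a regular CW decomposition $X$ of $M$ consisting of
\begin{itemize}
\item the points $c_v$ and the enlarged core cells, which form a copy of $Y$,
\item the cells $\rho$ of $Z$ and their cylinders $C\rho$, whose boundary is now exactly \eqref{eq:cyl},
\item the outer cells.
\end{itemize}
By construction, $C\rho\cap W=\rho$ and $C\rho\cap Y=p(\rho)$. Moreover, $C\rho\cap C\rho'$ equals $C(\rho\cap\rho')$ if $\rho$ and $\rho'$ meet, and $p(\rho)\cap p(\rho')$ otherwise.
Hence every non-empty intersection of two closed cells of $X$ is a closed cell or an intersection of two closed cells of $Y$.
This shows that $X$ is a cell complex, and it proves (a).

\emph{Step 5: The weight for $F$.}
The edges of $X$ are of four kinds: the edges of $Y$, the \emph{vertical} edges $Cu$ for vertices $u$ of $Z$, the edges of the $L_v$, and the \emph{crossing} edges $D_a\times\{w\}$ for vertices $w$ of $L_a$.
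The crossing edges are pairwise disjoint.

Given the weight on $Y$, let $q:=1+\max_{v\in Y_0}\sum_{y\in Y_1,\,y\more v}m(y)/m(v)$. We set
\[
m:=\begin{cases}
\eps&\mbox{on the vertices of }Z,\\
\eps^2&\mbox{on the crossing edges},\\
\eps^3&\mbox{on the edges of the }L_v,\\
\eps^5&\mbox{on the other cells of $Z$ and on the outer cells},
\end{cases}
\qquad\mbox{and}\qquad m(C\rho):=q\,m(\rho).
\]
We evaluate \eqref{eq:H} as $\eps\to0$.

If $x\in Y_1$, then all new terms are $O(\eps)$, so $F(x)$ stays positive.

If $x=Cu$ is vertical, then the vertex $u$ contributes $q$ to $Hx(x)$. The edges of $Y$ at the other end of $x$ contribute at most $q-1$ to the off-diagonal sum, and all other terms are $O(\eps)$. So $F(x)\geq1-O(\eps)$.

If $x$ is an edge of $Z$ with ends $u,u'$, then the $2$-cell $Cx$ contributes $q$ to $Hx(x)$. For $y=Cu$, we have
\[
|Hy(x)|=\left|\frac{m(Cu)}{m(u)}-\frac{m(Cx)}{m(x)}\right|=0,
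\]
and likewise for $y=Cu'$.
If $x$ lies in some $L_v$, then $Cx$ is a triangle and all remaining terms are $O(\eps)$. So $F(x)=q+O(\eps)$.
If $x$ is a crossing edge, then $Cx$ is a quadrilateral whose fourth edge contributes $q$ to the off-diagonal sum. The ends of $x$ contribute $2\eps$ to $Hx(x)$.
All remaining terms are $O(\eps^2)$, as no other crossing edge meets $x$. So
\[
F(x)=(q+2\eps)-q+O(\eps^2)>0
\]
for small $\eps$. This proves (b).

\emph{Step 6: The weight for $\Fo$.}
We take $Y$ as the first layer, then the pairs $\{\rho,C\rho\}$ by increasing dimension, and then the outer cells one at a time by increasing dimension.
By \eqref{eq:cyl}, this is a layering. No outer cell is an edge, so Lemma~\ref{lem:layers} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introMyers}]
Each of (ii) and (iii) implies (i) by Lemma~\ref{lem:Myers}.
Conversely, if $\pi_1(M)$ is finite, we apply Proposition~\ref{prop:extension} to the complex from Lemma~\ref{lem:finite}.
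\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introEdges}]
By \cite[Theorem~4.1]{JM}, the estimate in (iii) is equivalent to $F\geq R$ on all edges. So (ii) and (iii) are equivalent.
By Lemma~\ref{lem:Bochner}, (ii) implies (i).
If (i) holds, then $\pi_1(M)$ has finite abelianization, and (ii) follows from Lemma~\ref{lem:perfect} and Proposition~\ref{prop:extension}(b).
\end{proof}

\section{Positive curvature in arbitrary degree}

\begin{definition}
A \emph{Hadamard block} is a block whose incidence matrix is a Hadamard matrix.
A \emph{Hadamard decomposition} of $M$ is a sequence $\emptyset=V_0\subset V_1\subset\ldots\subset V_l=M$ in which each step attaches either a Hadamard block or a single handle.
\end{definition}

In a Hadamard block, every $(j+1)$-handle runs geometrically exactly once over every $j$-handle.

\subsection{A normal form for handle decompositions}

\begin{proposition}\label{prop:normal}
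Let $n\geq3$. Then $M$ has a Hadamard decomposition with exactly $b_k(M)$ single handles of index $k$ for all $k\leq n-3$. It also has one with this property for all $k\geq3$.
\end{proposition}

\begin{proof}
For $j=1,\ldots,n-2$, we construct a compact connected submanifold $V\subset M$ such that
\begin{enumerate}[(1)]
\item $V$ is built from Hadamard blocks with handles of index at most $j$, and from $b_k(M)$ single handles of index $k$ for each $k<j$,
\item $M$ arises from $V$ by attaching handles of index at least $j$,
\item $H_k(V;\Q)\to H_k(M;\Q)$ is an isomorphism for $k<j$, and $H_k(V;\Q)=0$ for $k\geq j$.
\end{enumerate}
For $j=1$, we take a $0$-handle. Now suppose that $V$ is given for some $j\leq n-3$. We pass to $j+1$ in three steps.
We note that the boundary of a connected handlebody with handles of index at most $n-2$ is connected.

\emph{Step 1: The single handles.}
By (3), we have $H_j(M,V;\Q)\cong H_j(M;\Q)$. By (2), this space is spanned by the cores of the $j$-handles outside $V$.
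We choose $b_j(M)$ of these handles forming a basis and attach them to $V$ as single handles.
The result $V^+$ satisfies (3) with $j+1$ in place of $j$, and $H_j(M,V^+;\Z)$ is finite. Let $d$ be its order.

Let $u_1,\ldots,u_s$ be the remaining $j$-handles. If $s=0$, we are done.
Otherwise, each $d\cdot u_i$ is the boundary of an integer combination of $(j+1)$-handles in the chain complex of $(M,V^+)$.
For a $(j+1)$-handle $h$, let $\nu(h)$ be the number of points in which its attaching sphere meets the belt spheres of $u_1,\ldots,u_s$. We assume these intersections to be transversal.
By linearity, there is an integer $C$ such that for every $a\in d\Z^s$ there are integers $\lambda_h$ with
\begin{equation}\label{eq:slides}
\partial\sum_h\lambda_hh=\sum_ia_iu_i\qquad\mbox{and}\qquad\sum_h|\lambda_h|\,\nu(h)\leq C\sum_i|a_i|.
\end{equation}
Let $U$ and $I_1,\ldots,I_s$ be given by Lemma~\ref{lem:Hadamard}.

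\emph{Step 2: One handle for each row.}
Fix a row $r$ with class sums $a$.
We introduce a cancelling pair of handles of index $j+1$ and $j+2$, whose $(j+1)$-handle $h_r$ is attached along a small sphere missing the belt spheres.
We slide $h_r$ over each original $(j+1)$-handle $h$ exactly $|\lambda_h|$ times, with the sign of $\lambda_h$. Both signs can be realized as $2\leq j+1\leq n-2$.

A slide forms the connected sum of the attaching sphere of $h_r$ with a parallel copy of that of $h$, along an arc in $\partial(V^+\cup\bigcup_iu_i)$.
The arc can be chosen to avoid all belt and attaching spheres.
Indeed, the complement of the belt spheres is $\partial V^+$ minus spheres of codimension $n-j\geq3$, and the attaching spheres have codimension $n-1-j\geq2$.
By \eqref{eq:slides}, the new attaching sphere of $h_r$ meets the belt sphere of $u_i$ in at most $|I_i|$ points, and their signs add up to $a_i$.

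Pushing a finger of the attaching sphere across the belt sphere creates two more points, with opposite signs.
As $a_i\equiv|I_i| \pmod 2$, we can repeat this until there are exactly $|I_i|$ points.
We can then label these points bijectively by the columns $c\in I_i$ such that the point with label $c$ has sign $U_{rc}$. We do this for every row.

\emph{Step 3: One handle for each column.}
Write $u_i=D^j\times Q$. We can assume that the $(j+1)$-handles meet $u_i$ in sets $D^j\times B$, with one small ball $B\subset\partial Q$ for each intersection point.
We view the ball $Q$ as a chain of disjoint balls $Q_c$, $c\in I_i$, joined by tubes $D^1\times D^{n-j-1}$.
The sphere $\partial Q$ has dimension at least two, so disjoint small balls in it can be moved to arbitrary positions.
Hence we can choose the chain such that all balls $B$ miss the tubes, and those with label $c$ lie in $\partial Q_c$.

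This splits $u_i$ into the $j$-handles $h_c:=D^j\times Q_c$ and one $(j+1)$-handle $(D^j\times D^1)\times D^{n-j-1}$ for each tube.
The tube handles are disjoint from all other $(j+1)$-handles, so we may attach the $h_r$ first.
The handle $h_r$ runs over $h_c$ exactly once, with sign $U_{rc}$. Thus,
\[
V':=V^+\cup\bigcup_ch_c\cup\bigcup_rh_r
\]
arises from $V^+$ by attaching a Hadamard block, and all remaining handles have index at least $j+1$.
As $U$ is invertible over $\Q$, we have $H_*(V',V^+;\Q)=0$. So $V'$ satisfies (1)--(3) for $j+1$.

At $j=n-2$, we declare all remaining handles to be single. This proves the first claim.

For the second claim, we turn the decomposition upside down. This replaces the index $k$ by $n-k$ and exchanges attaching and belt spheres, so blocks remain blocks.
If $M$ is orientable, the incidence matrices are transposed up to signs of rows and columns, and the claim follows from Poincar\'e duality.

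If $M$ is not orientable, we first run the construction with coefficients twisted by the orientation character. This means that incidence numbers are computed from orientations of the cocores.
Only the start changes. For $j=1$, we let $V$ be a neighborhood of an orientation reversing circle, divided into two $0$-handles and two $1$-handles. Their twisted incidence matrix is a Hadamard matrix of order two.
Turning upside down converts twisted incidence numbers into ordinary ones, and the twisted Betti number in degree $n-k$ equals $b_k(M)$.
\end{proof}

\subsection{Counting non-positively curved cells}

We need one fact about triangulated balls. By Adiprasito and Benedetti \cite{AB}, every triangulated PL ball becomes shellable after sufficiently many barycentric subdivisions. Further barycentric subdivisions preserve shellability \cite{Bjorner}.

A shellable ball with one suitable open facet removed collapses onto its boundary, compare \cite{Benedetti}.
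To see this, let $T_1,\ldots,T_t$ be a shelling and $B_i:=T_1\cup\ldots\cup T_i$. For $i\geq2$, the simplices interior to $B_i$ but not to $B_{i-1}$ are the faces of $T_i$ containing a certain non-empty proper face.
After deleting the open facet $T_1$, removing these sets for $i=2,\ldots,t$ is a collapse.
Read backwards, this builds the ball from its boundary by adding pairs, followed by the one facet $T_1$.

\begin{proposition}\label{prop:realize}
Suppose $M$ has a Hadamard decomposition with $s_k$ single handles of index $k$, in which no Hadamard block contains a $0$-handle.
Then $M$ has a weighted cell decomposition such that for every $k$, at most $s_k$ cells $x\in X_k$ satisfy $\Fo(x)\leq0$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:block} to every step $V_{i-1}\subset V_i$. The interiors of all side cells partition $\Sigma:=\bigcup_i\partial V_i$.
We triangulate $\Sigma$ such that the side cells, and the intersections of $\Sigma$ with the core cells and cylinders, are subcomplexes.
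After sufficiently many barycentric subdivisions, these subcomplexes are full and all side cells are shellable.
Let $X$ consist of the simplices of $\Sigma$, the core cells and the cylinders. By Lemma~\ref{lem:block}, this is a regular CW decomposition of $M$ into PL balls.

We check that cells of positive dimension are determined by their boundaries.
By fullness, no core cell or cylinder has the boundary of a simplex of $\Sigma$.
The boundary of a core cell or cylinder of step $i$ meets the interior of $V_i$, which those of later steps avoid.
Within one step, $C\rho$ is the only such cell of its dimension containing $\rho$, and the core cells are distinguished by their attaching spheres.
So $X$ is a cell complex.

We now define a layering. Suppose the subcomplex $V_{i-1}$ has been built. The next layer consists of all core cells of step $i$.
Then we go through the side cells $\rho$ of this step by increasing dimension.
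By Lemma~\ref{lem:block}(b), the boundary of $C\rho$ is already present, except for the interior of $\rho$.
We add the interior simplices of $\rho$ in pairs, up to one facet $T_1$, and then we add the pair $\{T_1,C\rho\}$.
When all side cells are treated, we have built $V_i$.

Every layer is a pair, or the core cell of a single handle, or the set of core cells of a Hadamard block.
In the last case, Lemma~\ref{lem:block}(c) shows that the Laplacian of the layer is $U^TU\oplus UU^T=N\cdot\mathrm{Id}$.
By Lemma~\ref{lem:layers}, for small $\eps$ we have $\Fo>0$ on all cells other than the core cells of the single handles.
\end{proof}

\begin{theorem}\label{thm:Bochner}
Let $M$ be a closed connected manifold of dimension $n\geq3$. There is a weighted cell decomposition of $M$ with
\[
\bigl|\{x\in X_k:\Fo(x)\leq0\}\bigr|=b_k(M)
\]
for all $k\leq n-3$, and there is one with this property for all $k\geq3$. No weighted cell decomposition has fewer such cells in any degree.
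\end{theorem}

\begin{proof}
In both decompositions from Proposition~\ref{prop:normal}, the Hadamard blocks contain no $0$-handles.
So Proposition~\ref{prop:realize} gives the upper bound. Lemma~\ref{lem:Bochner} gives the lower bound.
\end{proof}

For $n\geq5$, every $k$ satisfies $k\leq n-3$ or $k\geq3$, so Theorem~\ref{thm:introBochner} follows. For $n=4$, only the degree $k=2$ is left out.

\section{Examples}

\subsection{No Riemannian obstructions}

The product of two K3 surfaces is simply connected and spin, with $\hat A$-genus $4$. It has no Riemannian metric of positive scalar curvature \cite{Lich}.
By Theorem~\ref{thm:introMyers}, it has a weighted quasiconvex decomposition with positive Forman curvature on all edges. The Ollivier curvature is then positive too, as it dominates $F$ by \cite[Corollary~6.2]{JM}.
Likewise, every finite group is the fundamental group of a closed $5$-manifold, and hence of one with positive Forman curvature.

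\subsection{Positivity can be lost in a double cover}

The manifold $\R P^5\#\R P^5$ has $b_1=0$ and is doubly covered by $S^1\times S^4$.
By Theorem~\ref{thm:introEdges}, it has a weighted decomposition with $F>0$ on all edges.
By Lemma~\ref{lem:Bochner}, the lifted decomposition has an edge with $F\leq0$.
So the gap between Theorem~\ref{thm:introMyers} and Theorem~\ref{thm:introEdges} is real, and quasiconvexity cannot be dropped from the Myers theorem.

\subsection{Non-negative curvature}

We do not classify manifolds of non-negative Forman curvature, but we point out that the Riemannian picture fails there as well.
Bochner's bound $b_1\leq n$ was obtained in \cite{Forman03} under additional assumptions. It is false in general, even for constant weights.

For every $s\geq4$, Jockusch \cite{Jockusch} constructed a simplicial $3$-sphere $L$ with vertices $\pm1,\ldots,\pm s$ whose only missing edges are the pairs $\{i,-i\}$.
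We apply the mirroring construction, see \cite{BBC}. Let $X$ be the union of those faces of the cube $[0,1]^{2s}$ whose set of free coordinates is empty or a simplex of $L$.
Every vertex has link $L$, so $X$ is a closed $4$-manifold with the intersection property.
Its $2$-skeleton is that of the torus $(\partial[0,1]^2)^s$, so $b_1(X)=s$.

For $m=1$ and an edge $x$, we have $Hx(x)=2s$. The non-zero off-diagonal entries are $\pm1$, and they come from the two neighbors of $x$ in its circle factor and from the $2s-2$ edges opposite to $x$ in a square.
Thus $F=\Fo=0$ on all edges, while the first Betti number is arbitrarily large.

\begin{thebibliography}{99}

\bibitem{AB} K. Adiprasito and B. Benedetti. Subdivisions, shellability, and collapsibility of products. \emph{Combinatorica} 37 (2017), 1--30.

\bibitem{AHSZ} Y. Akama, B. Hua, Y. Su and H. Zhang. Graphs on surfaces with positive Forman curvature or corner curvature. arXiv:2002.03550.

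\bibitem{BBC} E. Babson, L. Billera and C. Chan. Neighborly cubical spheres and a cubical lower bound conjecture. \emph{Israel J. Math.} 102 (1997), 297--315.

\bibitem{Benedetti} B. Benedetti. Discrete Morse theory for manifolds with boundary. \emph{Trans. Amer. Math. Soc.} 364 (2012), 6631--6670.

\bibitem{Bjorner} A. Bj\"orner. Shellable and Cohen--Macaulay partially ordered sets. \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BB} C. Brena and E. Bru\`e. Ollivier--Ricci curvature on groups of polynomial growth. arXiv:2608.14232.

\bibitem{BHM} C. Brena, T. Hutchcroft and F. M\"unch. Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth. arXiv:2512.03968.

\bibitem{Forman98} R. Forman. Witten--Morse theory for cell complexes. \emph{Topology} 37 (1998), 945--979.

\bibitem{Forman03} R. Forman. Bochner's method for cell complexes and combinatorial Ricci curvature. \emph{Discrete Comput. Geom.} 29 (2003), 323--374.

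\bibitem{Gallais} \'E. Gallais. Combinatorial realization of the Thom--Smale complex via discrete Morse theory. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010), 229--252.

\bibitem{HM} M. Hehl and F. M\"unch. Betti number estimates for non-negatively curved graphs. arXiv:2503.11222.

\bibitem{Jockusch} W. Jockusch. An infinite family of nearly neighborly centrally symmetric 3-spheres. \emph{J. Combin. Theory Ser. A} 72 (1995), 318--321.

\bibitem{JM} J. Jost and F. M\"unch. Characterizations of Forman curvature. arXiv:2110.04554.

\bibitem{KW} V. Kapovitch and B. Wilking. Structure of fundamental groups of manifolds with Ricci curvature bounded below. arXiv:1105.5955.

\bibitem{Li} W.-Q. Li. Positive Bakry--\'Emery Ricci curvature on homotopy spheres. arXiv:2608.24394.

\bibitem{Lich} A. Lichnerowicz. Spineurs harmoniques. \emph{C. R. Acad. Sci. Paris} 257 (1963), 7--9.

\bibitem{MW} F. M\"unch and R. Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. \emph{Adv. Math.} 356 (2019), 106759.

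\bibitem{Paley} R. Paley. On orthogonal matrices. \emph{J. Math. and Phys.} 12 (1933), 311--320.

\bibitem{RT} P. Reiser and F. Tripaldi. Surgery and positive Bakry--\'Emery Ricci curvature. arXiv:2410.18859.

\bibitem{RS} C. Rourke and B. Sanderson. \emph{Introduction to piecewise-linear topology}. Springer, 1972.

\bibitem{Smale} S. Smale. On the structure of manifolds. \emph{Amer. J. Math.} 84 (1962), 387--399.

\bibitem{Wall} C. T. C. Wall. Geometrical connectivity I. \emph{J. London Math. Soc. (2)} 3 (1971), 597--604.

\end{thebibliography}

\end{document}
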